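# Provable chaos and an inverse-square avalanche law in excitatory neural networks with synaptic plasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of disordered excitatory integrate-and-fire networks with depressing synapses show chaos and an avalanche exponent close to 2. We derive both properties from the deterministic equations. For instantaneous synapses and arbitrary disorder, every orbit has a positive Lyapunov exponent above an explicit coupling. Along almost every orbit, the long-time frequency of avalanches of size $s$ approaches $M/s^2$, with $M$ explicit, as the coupling and then the network size diverge. The same exponent governs recovery from synaptic depletion at any ratio of coupling to size. For a small positive synaptic decay time, the network has a horseshoe whose number of symbols grows linearly with the coupling.

---

Cortical activity is often organized in avalanches with broadly distributed sizes [1]. Pittorino, Ibáñez-Berganza, di Volo, Vezzani and Burioni [2] found that such activity needs neither noise nor inhibition. They simulated excitatory leaky integrate-and-fire (LIF) neurons with Tsodyks-Uziel-Markram (TUM) synapses [3] and disordered couplings. They observed positive Lyapunov exponents and a size histogram $h(s)\sim s^{-\gamma}$, with $\gamma$ near 2, followed by a peak of system-wide events. Later work and a recent review also describe this phase through simulations [4,5]. To our knowledge, neither the chaos of the disordered network nor the exponent has been derived.

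The exact results closest to this problem rely on an external drive. Randomly driven threshold units have explicit avalanche laws, with critical exponent $3/2$ [6,7], and their dynamics reduces to translations of a torus [8]. Depressing synapses can bring such units near criticality [9]. Other exponents arise when a parameter sweeps through an instability [10], or when branching processes are mixed with prescribed weights [11]. On the dynamical side, physical measures have been constructed for a different class of excitation-inhibition networks [12], and a stability criterion is known for stochastic LIF populations with depression [13].

In this Letter we prove that the disordered network of Ref. [2] is chaotic at strong coupling, and that its chaos generates the ensemble of kicks needed for the exponent 2. The stationary law is obtained along single deterministic orbits, with no statistical assumption on the state. All proofs are in the Supplemental Material (SM).

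The Degree based Mean Field (DMF) model is

$$
\dot v_i=a-v_i+gk_iY,\qquad \dot y_i=-\frac{y_i}{\tau_{in}}+ux_iS_i,\qquad \dot z_i=\frac{y_i}{\tau_{in}}-\frac{z_i}{\tau}, \tag{1}
$$

for $i=1,\dots,N$, with $x_i=1-y_i-z_i$ and $Y=N^{-1}\sum_i y_i$. When $v_i$ reaches 1 it is reset to 0, and the spike train $S_i$ moves an amount $ux_i$ from $x_i$ to $y_i$. We take $a>1$, $0<u\le1$ and $k_i>0$, and write $\tau$ for the recovery time $\tau_R$. Set

$$
G=g\tau_{in},\qquad T=\log\frac a{a-1},\qquad \beta=e^{-T/\tau},\qquad k_-=\min_i k_i,\qquad k_+=\max_i k_i .
$$

As $\tau_{in}\to0$ at fixed $G$, avalanches become instantaneous and Eqs. (1) reduce to a map $F$ on $[0,1)^N\times[0,1]^N$ (SM I). From a state $(v,x)$, the neuron $j$ with the largest potential, called the trigger, reaches threshold after a time $\Delta$. Then

$$
\Delta=\log\frac{a-v_j}{a-1},\qquad \hat v_i=a-(a-v_i)e^{-\Delta},\qquad \hat x_i=1-(1-x_i)e^{-\Delta/\tau}. \tag{2}
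$$

If neuron $i$ has fired $n_i$ times, the released charge and the spike numbers that it produces are

$$
Q(n)=\frac1N\sum_i\hat x_i\,p(n_i),\qquad \Phi_i(n)=\lfloor \hat v_i+Gk_iQ(n)\rfloor , \tag{3}
$$

where $p(m)=1-(1-u)^m$. The map $\Phi$ is monotone and bounded. Its iterates from $n=0$ therefore stop at a fixed point, which is the least $n$ with $\Phi(n)\le n$. The avalanche has size $s=\sum_i n_i$, and $F(v,x)$ is

$$
v_i^+=\hat v_i+Gk_iQ(n)-n_i,\qquad x_i^+=(1-u)^{n_i}\hat x_i . \tag{4}
$$

Every orbit enters, within a time $T$, the invariant region

$$
\Omega=\{(v,x):\ 1-x_i\ge u(1-v_i/a)^{1/\tau}\ \text{for all } i\}.
$$

*Mean Field.* For synchronized neurons with $k_i=k_0$, the dynamics is a map $f$ of the single variable $\hat x$, a reduction already made in Ref. [2]. It has finitely many smooth branches, labelled by $n\ge1$. If $\Delta^+$ is the next waiting time,

$$
f'=e^{-\Delta^+/\tau}\Big[1-p(n)-\frac{Gk_0\,p(n)(1-x^+)}{\tau(a-v^+)}\Big].
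$$

Since $1-x^+\ge p(n)\ge u$, we have $\inf|f'|>1$ whenever $Gk_0>a\tau(\beta^{-1}+1-u)/u^2$. A piecewise $C^2$ interval map with this property has an absolutely continuous invariant measure [14]. The instability has a simple origin. A delay lets the synapses recover, and the extra charge, multiplied by $G$, shifts the next firing time.

*Degree based Mean Field.* This instability survives arbitrary disorder. Let $t_m$ be the time of the $m$-th avalanche and $\lambda=\liminf_m t_m^{-1}\log\|DF^m\|$. Derivatives are taken at fixed triggers and spike numbers.

**Theorem 1.** *Let $G_c=12a\tau N/(u^3\beta^2k_-)$.*

*(a) For any couplings and any $G\ge G_c$, every orbit in $\Omega$ satisfies $\lambda\ge T^{-1}\log(3G/G_c)$.*

*(b) Let $u<1$, $k_1\ge\dots\ge k_N$ and $k_1-k_i\le\epsilon_c(i-1)/N$, with $\epsilon_c>0$ given by Eq. (S2) and independent of $N$. Then there is an invariant subset of $\Omega$, with nonempty interior if $k_1>k_2$, on which every neuron fires in every avalanche. On this set (a) holds with $G_c$ replaced by $G_c/N$.*

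Part (a) excludes linearly stable periodic orbits for all $G\ge G_c$. Part (b) gives collective chaos at a coupling independent of $N$. It also shows that adding disorder to synchronous chaos does not always produce small avalanches.

We now turn to the histogram. Let $h_m(s)$ be the fraction of the first $m$ avalanches that have size $s$, and put

$$
\kappa=\frac{(a-1)\tau N}{u},\qquad \nu=\frac1{k_+}\sum_i k_i .
$$

**Theorem 2.** *Let the $k_i$ be rationally independent. For each $s$ there are a constant $c_N(s)$ and a function $\delta_s(G)$, vanishing as $G\to\infty$, such that for Lebesgue-almost every initial state in $\Omega$,*

$$
\limsup_{m\to\infty}\big|G\,h_m(s)-\kappa\,c_N(s)\big|\le\delta_s(G). \tag{5}
$$

*For all $1\le s\le\nu/2$,*

$$
\frac{1-e^{-\nu/8}}{k_+}\le s^2c_N(s)\le\frac1{k_-}+\frac{N^4e^{-\nu/8}}{k_+}. \tag{6}
$$

*If the $k_i$ are independent samples from any density $P(k)$ on $(0,\infty)$ with mean $\mu$ and finite variance, then almost surely $s^2c_N(s)\to1/\mu$ as $N\to\infty$, for every $s$.*

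Thus, in this order of limits,

$$
h(s)\simeq\frac M{s^2},\qquad M=\frac{(a-1)\,\tau N}{u\,\mu\,g\,\tau_{in}} . \tag{7}
$$

The hypotheses include the Gaussian disorder of Ref. [2], restricted to $k>0$. For bounded disorder, the range of Eq. (6) is proportional to $N$. An avalanche that misses some neuron has $GQ<1/k_-$, and hence a size bounded independently of $G$. By Eq. (5), all but a fraction $O(1/G)$ of the events are therefore system-wide, and they form the peak beyond the power law.

The exponent can be read off as follows. A large avalanche empties the synapses, and chaos spreads the potentials uniformly over the torus. The next waiting time then has a flat density near zero, and so does the kick $\eta$ delivered by each spike. A cascade that can stop at total charge $s\eta$ avoids stopping earlier with probability $1/s$, the ballot factor behind the laws of Refs. [6,7]. Changing variables from $\eta$ to $s\eta$ gives a second factor $1/s$.

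Theorem 2 concerns small $M$. For a single recovery of the synapses, we obtain the law at every $M$.

**Theorem 3.** *Start from $x_i=0$, with independent uniform $v_i$ and independent $k_i$ of finite mean $\mu$. Let $N,G\to\infty$ with $M\in(0,\infty)$ fixed. The successive avalanche sizes converge in law, up to the first infinite one. In the limit process, the mean number $H_M(s)$ of avalanches of size $s$ preceding that event satisfies*

$$
\frac M{2s^2}<H_M(s)\le\frac M{s^2}\quad\text{for all }s\ge1,\qquad \lim_{s\to\infty}s^2H_M(s)=M. \tag{8}
$$

Finally, chaotic orbits persist in Eqs. (1) themselves. For $\tau_{in}>0$, an avalanche is the set of spikes in the window of length $\sqrt{\tau_{in}}$ opened by a trigger.

**Theorem 4.** *Let the $k_i$ be rationally independent. There is $c>0$ with the following property. For all large $G$ there is a set $\mathcal A$ of at least $cG$ integers such that, for all sufficiently small $\tau_{in}>0$, every infinite sequence in $\mathcal A$ occurs as the numbers of spikes of neuron 1 in the successive avalanches of a solution of Eqs. (1).*

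In summary, the two numerical signatures of the bursty phase, chaos and the exponent 2, follow from the deterministic equations at strong coupling, and the amplitude of the power law is explicit. The results have definite limits. Theorems 1–3 take $\tau_{in}\to0$ first, and Theorem 4 gives chaotic orbits without showing that they attract. We define avalanches as causal cascades and have not studied the effect of a finite grouping threshold, as used in simulations. The largest avalanche simulations of Ref. [2] have $M$ of order $10^2$. At such $M$ we prove the law for one recovery, and the stationary problem remains open.

## References

[1] J. M. Beggs and D. Plenz, J. Neurosci. **23**, 11167 (2003).

[2] F. Pittorino, M. Ibáñez-Berganza, M. di Volo, A. Vezzani and R. Burioni, Phys. Rev. Lett. **118**, 098102 (2017); arXiv:1610.00252.

[3] M. Tsodyks, A. Uziel and H. Markram, J. Neurosci. **20**, RC50 (2000).

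[4] M. Stucchi, F. Pittorino, M. di Volo, A. Vezzani and R. Burioni, arXiv:2104.03140.

[5] *Complex systems approaches to brain dynamics: from synchronisation to population models*, arXiv:2612.22750.

[6] C. W. Eurich, J. M. Herrmann and U. A. Ernst, Phys. Rev. E **66**, 066137 (2002).

[7] M. Denker and A. Rodrigues, arXiv:1111.5071.

[8] M. Schünemann, U. Ernst and M. Kesseböhmer, arXiv:2202.02520.

[9] A. Levina, J. M. Herrmann and T. Geisel, Nat. Phys. **3**, 857 (2007).

[10] D. Sornette, J. Phys. I France **4**, 209 (1994).

[11] F. Ren and L. Feng, arXiv:2606.10384.

[12] M. Tanzi and L.-S. Young, arXiv:2105.03339.

[13] Q. Cormier, E. Löcherbach and V. Schmutz, arXiv:2607.16017.

[14] A. Lasota and J. A. Yorke, Trans. Amer. Math. Soc. **186**, 481 (1973).

[15] N. Chernov and D. Dolgopyat, Mem. Amer. Math. Soc. **198**, no. 927 (2009).

[16] P. Hall and C. C. Heyde, *Martingale Limit Theory and Its Application* (Academic Press, 1980), Sec. 2.6.

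[17] A. G. Konheim and B. Weiss, SIAM J. Appl. Math. **14**, 1266 (1966).

[18] J. Chen and H. Rubin, Statist. Probab. Lett. **4**, 281 (1986).

---

# Supplemental Material

## I. THE LIF MODEL WITH TUM PLASTICITY FOR $\tau_{in}\to0$

Let $\Phi^\pm$ be the map (3) with $\pm\epsilon$ added inside the integer part, restricted to vectors with $n_j\ge1$. Call an avalanche *regular* if its trigger $j$ is unique and, for some $\epsilon>0$, the least solutions $n^\pm$ of $\Phi^\pm(n)\le n$ coincide.

**Lemma 1.** *Fix $G$, and start Eqs. (1) with $y_i\le\tau_{in}$ from a state whose next avalanche is regular. For small $\tau_{in}$, the spike numbers in the next window are those of Eq. (3). At the end of the window $y_i\le\tau_{in}$, and $(v,x)$ tends to the value (4) as $\tau_{in}\to0$. Convergence is uniform on compact sets with common $j$ and $\epsilon$.*

*Proof.* Before the first spike, the integrated synaptic input is $o(1)$. So $j$ fires first, at the state $(\hat v,\hat x)+o(1)$. Measure time from this spike, let $n(t)$ count spikes, and put $q(t)=\tau_{in}^{-1}\int_0^tY\,dt'$. Drift and recovery contribute $O(\sqrt{\tau_{in}})$ during the window. Hence

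$$
v_i+n_i(t)=\hat v_i+Gk_iq+o(1),\qquad x_i=(1-u)^{n_i(t)}\hat x_i+o(1),
$$

$$
\tau_{in}\dot q=Y=Q(n(t))-q+o(1).
$$

Since $Y\ge0$, we have $q(t)\le Q(n(t^-))+o(1)$. Induction over the spikes gives $n(t)\le n^+$.

The last equation also gives $q(t+\tau_{in}^{3/4})\ge Q(n(t))-o(1)$, so $n(t+\tau_{in}^{3/4})\ge\Phi^-(n(t))$. After a bounded number of such steps, $n(t)\ge n^-=n^+$. No further spike occurs in the window, $y$ decays exponentially, and $q\to Q(n)$. ∎

To see that $\Omega$ is invariant, note that $(1-x_i)/(a-v_i)^{1/\tau}$ is constant under the free flow. A kick without a spike increases this ratio, and a spike leaves $1-x_i\ge u$. Every neuron fires at least once in any time $T$, so all orbits enter $\Omega$. In $\Omega$ we have $1-\hat x_i\ge u\beta$.

## II. DEGREE BASED MEAN FIELD

### A. Lyapunov exponents

Put $\zeta=u\beta k_-/(4a\tau)$. Say that a tangent vector has *amplitude* $w\ne0$ if

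$$
|\delta v_i-k_iw|\le k_i|w|/2,\qquad |\delta x_i|\le\zeta|w|\qquad\text{for all } i .
$$

**Lemma 2.** *Consider an avalanche from a state in $\Omega$ in which at least $\phi N$ neurons fire, and let $\Lambda=G\phi u^2\beta k_-/(4a\tau)$. If $\Lambda\ge3/(u\beta)$, then $DF$ sends a vector of amplitude $w$ to one of amplitude $w^+$, with $|w^+|\ge\Lambda|w|$.*

*Proof.* Take $w>0$. Then $D:=-\delta\Delta=\delta v_j/(a-v_j)\ge k_-w/(2a)$. Equation (2) gives

$$
\delta\hat x_i=e^{-\Delta/\tau}\delta x_i-(1-\hat x_i)D/\tau,\qquad \delta\hat v_i=e^{-\Delta}\delta v_i-(a-\hat v_i)D .
$$

We have $\zeta w\le u\beta D/(2\tau)$, and the two terms of $\delta\hat v_i$ have opposite signs. Therefore

$$
\frac{u\beta D}{2\tau}\le-\delta\hat x_i\le\frac{3D}{2\tau},\qquad |\delta\hat v_i|\le\frac{3ak_iD}{k_-}. \tag{S1}
$$

Set $w^+=G\,\delta Q$. All $\delta\hat x_i$ are negative and $N^{-1}\sum_i p(n_i)\ge u\phi$. Thus $|w^+|\ge2a\Lambda D/k_-\ge\Lambda w$.

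By Eq. (4), $\delta v_i^+-k_iw^+=\delta\hat v_i$, which is at most $k_i|w^+|/2$ in modulus because $\Lambda\ge3$. Also $|\delta x_i^+|\le3D/(2\tau)\le\zeta|w^+|$, because $u\beta\Lambda\ge3$. ∎

Every avalanche allows $\phi=1/N$, which gives $\Lambda=3G/(u\beta G_c)$. The norm of a vector is comparable to its amplitude, and $t_m\le mT$. This proves Theorem 1(a).

### B. Weak disorder

Define

$$
x_A=\frac{(1-u)^{Gk_1+1}}{4Gk_1},\qquad x_B=1-\Big(\frac{a-1}{a-1/2}\Big)^{1/\tau},\qquad x_*=\min(x_A,x_B),
$$

$$
\epsilon_c=\frac{k_1u(1-u)^{Gk_1}x_*}{2(1+1/\tau)} . \tag{S2}
$$

Then $\epsilon_c<k_1/2$, so $k_N\ge k_1/2$. Let $\bar x$ be the mean of the $x_i$, and put $B=G(1+1/\tau-\bar x)$. Consider the states of $\Omega$ such that

1. $0\le v_1-v_i\le B(k_1-k_i)$ for all $i$;
2. $\max x_i\le2\min x_i$;
3. $\min x_i\ge x_A$ or $v_1\le1/2$.

The free flow preserves condition 1, since potential differences decay at rate 1 while $\dot B\ge-G/\tau\ge-B$. It also preserves condition 2. Condition 3 gives $\hat x_i\ge x_*$.

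Neuron 1 is a trigger, and $n_i\le n_1=:m+1$ with $m\le Gk_1$. Suppose that $n_1=\dots=n_r>n_{r+1}$ for some $r<N$, and let $n'_i=\min(n_i,m)$. Minimality of $n$ forces $\Phi_i(n')=m+1$ for some $i$, and hence for $i=1$. Moreover,

$$
Q(n)-Q(n')\ge\frac rN\,u(1-u)^mx_*,\qquad \hat B+GQ(n')\le G(1+1/\tau).
$$

Together with condition 1, these give

$$
\hat v_{r+1}+Gk_{r+1}Q(n)\ge m+1+\frac{Gr}N\Big[\frac{k_1}2u(1-u)^mx_*-(1+1/\tau)\epsilon_c\Big]\ge m+1,
$$

a contradiction. So all $n_i$ are equal.

The avalanche then preserves condition 2. It preserves condition 1 because $B$ increases by $GQ$, while $v_1-v_i$ increases by $GQ(k_1-k_i)$. If $Gk_1Q\le1/2$, then $v_1^+\le1/2$. Otherwise $\max\hat x_i>1/(2Gk_1)$, and condition 2 gives $x_i^+\ge x_A$. Thus condition 3 is preserved too. Lemma 2 with $\phi=1$ proves Theorem 1(b).

### C. Stationary frequencies

We prove Eq. (5) by the method of standard pairs [15]. Fix $s$, take $G$ large, and write $\theta=(\log G)/G$. Constants $c$, $C$ and $O(\cdot)$ depend only on $s,N,k,a,u,\tau$.

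**Step 1: curves.** A *standard pair* consists of an interval $I$, a curve $\gamma:I\to\Omega$ with parameter $w$, and a probability density $\rho$ on $I$, such that

$$
|\gamma'-(k,0)|\le C_0/G,\qquad |\gamma''|\le1,\qquad |(\log\rho)'|\le1 .
$$

The constant $C_0$ is fixed below. For large $G$, the vector $\gamma'$ has amplitude 1. Since the potentials lie in $[0,1)$, we have $|I|\le C$ and $\rho\le C/|I|$.

The $k_i$ are distinct, so each $v_i-v_l$ is strictly monotone in $w$. Hence $I$ splits into at most $N$ intervals of constant trigger $j$. On each of them, $\hat v$ and $\hat x$ have bounded first and second derivatives, and Eq. (S1) gives $\hat x_i'\le-c$. For any $n$ with $n_j\ge1$, the function $\psi_n(w)=GQ(n)$ therefore satisfies

$$
cG\le-\psi_n'\le CG,\qquad |\psi_n''|\le CG .
$$

It follows that $\hat v_i+k_i\psi_n$ is strictly decreasing. So the least solution $n(w)$ is nonincreasing in every component, and the sets of constant $(j,n)$ are intervals $I_\alpha$. We call them *pieces*.

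Parametrize the image of a piece by $w^+=\psi_n(w)$. By Eq. (4), the image curve is $(k,0)w^+$ plus a function of $w$ with two bounded derivatives. The chain rule gives

$$
(\gamma^+)'-(k,0)=O(G^{-1}),\qquad (\gamma^+)''=O(G^{-2}),\qquad (\log\rho^+)'=O(G^{-1}).
$$

For large $G$ these constants do not depend on $C_0$. We can thus fix $C_0$ so that every image is a standard pair.

A piece has probability $\pi_\alpha\le C|I_\alpha|/|I|$, and its image has parameter length $\ell_\alpha\ge cG|I_\alpha|$. Hence

$$
\pi_\alpha/\ell_\alpha\le C/(G|I|). \tag{S3}
$$

**Step 2: counting pieces.** Choose $K>0$ with $(1-u)^{K\log G}\le G^{-3}$. Call a piece *deep* if $\min_i n_i\ge K\log G$, and *shallow* otherwise.

Since $n_i=k_iGQ+O(1)$, every component of $n$ is $O(\log G)$ on a shallow piece. By monotonicity there are $O(\log G)$ shallow pieces. The deep pieces fill one subinterval $J$ of each trigger interval. There, with $X=GN^{-1}\sum_i\hat x_i$,

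$$
x_i^+\le G^{-3},\qquad GQ=X+O(G^{-2}). \tag{S4}
$$

The variable $X$ changes by at most $CG|I|$, so there are at most $C(1+G|I|)$ deep pieces. Equation (S3) now yields

$$
\sum_{\rm shallow}\frac{\pi_\alpha}{\ell_\alpha}\le\frac{C\theta}{|I|},\qquad \sum_{\rm all}\frac{\pi_\alpha}{\ell_\alpha}\le\frac{C\theta}{|I|}+C . \tag{S5}
$$

**Step 3: the second avalanche.** For $\eta>0$, $\omega_j=1$ and $\omega_i\in[0,1)$ for $i\ne j$, define a *reference avalanche* by iterating

$$
\Phi_i^0(n)=\Big\lfloor\omega_i+k_i\eta\sum_l p(n_l)/u\Big\rfloor . \tag{S6}
$$

Let $A_j$ be the set of $(\eta,(\omega_i)_{i\neq j})$ for which it has size $s$, and set

$$
c_N(s)=\sum_j{\rm vol}\,A_j .
$$

The set $A_j$ is bounded and independent of $G$. Membership is decided by finitely many linear inequalities.

Let $s_2$ be the size of the second avalanche from a state distributed according to a standard pair. We claim that

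$$
\big|G\Pr(s_2=s)-\kappa c_N(s)\big|\le\delta(G)+C\theta/|I|, \tag{S7}
$$

where $\delta(G)\to0$ uniformly over pairs.

*Shallow pieces.* An avalanche of size $s$ has $GQ<s/k_-$ and $Q\ge u(1-e^{-\Delta/\tau})/N$. It therefore requires $\Delta\le C/G$, that is, $\max_i v_i\ge1-C/G$. On a standard pair of length $\ell$, this event has probability at most $C/(G\ell)$. By Eq. (S5), shallow pieces contribute at most $C\theta/(G|I|)$ to $\Pr(s_2=s)$. Their total probability is at most $C\theta/|I|$, since $\ell_\alpha\le C$.

*Deep pieces.* On an interval $J$, use $X$ as the parameter. Its density $\tilde\rho$ is at most $C/(G|I|)$ and has logarithmic derivative $O(1/G)$. By Eq. (S4), the potentials after the first avalanche are

$$
v^+=V(X)+O(G^{-2})\pmod 1,\qquad V=\hat v+kX,\qquad dV/dX=k+O(1/G).
$$

Call $X_*$ a *$j$-crossing* if $V_j(X_*)$ is an integer. A second avalanche of size $s$ with trigger $j$ requires $X$ to lie within $C/G$ of such a crossing or of an end of $J$. Near a crossing, write

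$$
X=X_*-\frac{\kappa\eta}{Gk_j},\qquad \omega_i=V_i(X_*)\bmod1\quad(i\ne j).
$$

Fix $\epsilon>0$. Exclude the $\epsilon$-neighbourhood of the hyperplanes that decide membership in $A_j$, together with those of $\eta=0$ and $\omega_i\in\{0,1\}$.

At the remaining points with $0<\eta\le C$, and for large $G$, the unique trigger of the second avalanche is $j$, and $1-v_j^+=\kappa\eta/G+O(G^{-2})$. By Eq. (2), that avalanche starts from potentials $\omega_i+O(1/G)$ and resources satisfying $G\hat x_i=N\eta/u+O(1/G)$. The arguments of the integer parts in Eqs. (3) and (S6) then differ by $O(1/G)$. So $s_2=s$ exactly when $(\eta,\omega)\in A_j$.

Enclose the indicator of $A_j$ between two continuous, compactly supported functions. Take the lower one equal to 0, and the upper one equal to 1, on the excluded set in this bounded range of $\eta$. Integrating over $\eta$ gives continuous functions $f_j^\pm(\omega)$ on the $(N-1)$-torus. They can be chosen so that their integrals tend to ${\rm vol}\,A_j$ as $\epsilon\to0$. The contribution of one crossing to $\Pr(s_2=s)$ lies between the two values

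$$
\tilde\rho(X_*)\,\frac{\kappa}{Gk_j}\,f_j^\pm(\omega)\,\big(1+O(1/G)\big).
$$

Consecutive $j$-crossings are $1/k_j+O(1/G)$ apart. From one to the next, $\omega$ advances by $(k_i/k_j)_{i\ne j}+O(1/G)$. Rational independence makes the exact rotation uniquely ergodic. Hence there is an $L$, independent of $G$, such that the average of $f_j^\pm$ over any $L$ consecutive crossings is within $\epsilon$ of its integral, once $G$ is large.

A block of $L$ crossings spans probability $\tilde\rho\,(L/k_j)(1+O(L/G))$. Its contribution is this probability times $(\kappa/G)\,{\rm vol}\,A_j$, up to an error in the last factor that vanishes as $G\to\infty$ and then $\epsilon\to0$. The incomplete blocks at the ends of $J$ have probability $O(L/(G|I|))$ and contribute $O(L/(G^2|I|))$.

Sum over blocks, over $j$ and over the intervals $J$. Since $L\le\log G$ for large $G$, and $\epsilon$ is arbitrary, Eq. (S7) follows.

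**Step 4: time averages.** Start from a standard pair, and let $\mathcal F_m$ record $(j,n)$ for the first $m$ avalanches. Given $\mathcal F_m$, the state is distributed according to a standard pair of some length $\ell_m$. Equation (S5) says that

$$
E[\ell_{m+1}^{-1}\mid\mathcal F_m]\le C\theta\,\ell_m^{-1}+C .
$$

For large $G$ it follows that $\sup_m E\,\ell_m^{-1}<\infty$. By Jensen's inequality, $U_m=\ell_m^{-3/4}$ obeys $E[U_{m+1}\mid\mathcal F_m]\le U_m/2+C$.

Martingale differences that are bounded in $L^p$ for some $p>1$ have averages tending to zero almost surely [16]. Apply this to $U_{m+1}-E[U_{m+1}\mid\mathcal F_m]$, with $p=4/3$. We obtain $\limsup_m m^{-1}\sum_{l<m}U_l\le2C$ almost surely.

Let $P_m=\Pr(s_{m+2}=s\mid\mathcal F_m)$. Equation (S7) and $P_m\le1$ give

$$
|GP_m-\kappa c_N(s)|\le\delta(G)+C\min\{G,\theta/\ell_m\}\le\delta(G)+CG^{1/4}\theta^{3/4}U_m ,
$$

and $G^{1/4}\theta^{3/4}\to0$. The variables $\mathbf 1\{s_{m+2}=s\}-P_m$ are bounded martingale differences along even $m$ and along odd $m$, so their average vanishes. This proves Eq. (5) almost everywhere on each standard pair.

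The segments of $\Omega$ parallel to $(k,0)$, with uniform density, are standard pairs. Fubini's theorem completes the proof.

By the strict monotonicity in Step 1, only countably many points of such a segment ever meet an irregular avalanche. Lemma 1 thus shows that, almost everywhere and for each $m$, the histogram $h_m$ is also the limit of that of Eqs. (1) as $\tau_{in}\to0$.

### D. Avalanche size distribution

We now evaluate $c_N(s)$. For uniform $\omega_i$, the charges $\xi_i=(1-\omega_i)/k_i$ needed for a first spike are independent and uniform on $(0,1/k_i]$. Let $Z(q)$ count those that are at most $q$, and let $Z_j(q)$ be the count with $j$ omitted. Put $q_+=1/k_+$.

*The region $s\eta<q_+$.* No neuron fires twice during the first $s$ spikes of the iteration (S6). The size is $s$ exactly when

$$
Z_j(s\eta)=s-1\quad\text{and}\quad Z_j(l\eta)\ge l\ \text{ for } 1\le l<s .
$$

Given the first condition, the $s-1$ points are independent and uniform on $[0,s\eta]$. Assign them to the $s$ cells of length $\eta$. Of the $s^{s-1}$ equally likely assignments, those satisfying the second condition are the $s^{s-2}$ parking functions [17]. The conditional probability is therefore $1/s$. Substituting $q=s\eta$, this region contributes to ${\rm vol}\,A_j$ the amount

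$$
\frac{W_j}{s^2},\qquad W_j=\int_0^{q_+}\Pr[Z_j(q)=s-1]\,dq .
$$

*The region $s\eta\ge q_+$.* If the size is $s$, the final charge $\eta\sum_l p(n_l)/u$ is at least $q_+$. Otherwise no neuron would fire twice, and the charge would equal $s\eta$. Thus $Z_j(q_+)\le s-1$. The neuron with the largest coupling fires at most $s$ times, so $\eta<(s+1)q_+$.

Combining the two regions,

$$
c_N(s)=\frac1{s^2}\sum_jW_j+R,\qquad 0\le R\le\frac{N(s+1)}{k_+}\Pr[Z(q_+)\le s]. \tag{S8}
$$

For $q<q_+$, the count $Z(q)$ is a sum of independent Bernoulli variables with means $k_iq$. Differentiating with respect to each mean gives

$$
\frac d{dq}\Pr[Z(q)\ge s]=\sum_jk_j\Pr[Z_j(q)=s-1].
$$

Integration yields the sum rule

$$
\sum_jk_jW_j=\Pr[Z(q_+)\ge s]. \tag{S9}
$$

The mean of $Z(q_+)$ is $\nu$, so Chernoff's bound gives $\Pr[Z(q_+)\le\nu/2]\le e^{-\nu/8}$. Equations (S8) and (S9) now imply Eq. (6).

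Suppose that the $k_i$ are sampled from a density of finite variance. Almost surely they are rationally independent, $N^{-1}\sum_i k_i\to\mu$, and $k_+=o(\sqrt N)$. Hence $\nu\ge\sqrt N$ eventually, and $R\to0$.

For fixed $t$, the variable $Z_j(t/N)$ converges to a Poisson variable of mean $\mu t$, uniformly in $j$. For large $N$ and $t\le Nq_+$,

$$
\Pr[Z_j(t/N)\le s-1]\le2^sE\,2^{-Z_j(t/N)}\le2^se^{-\mu t/4}.
$$

Dominated convergence gives

$$
\sum_jW_j\to\int_0^\infty e^{-\mu t}\frac{(\mu t)^{s-1}}{(s-1)!}\,dt=\frac1\mu .
$$

This completes the proof of Theorem 2.

### E. Recovery at arbitrary $G/N$

Put $\xi_i=N(1-v_i(0))$. On each region $\{\xi\le C(1+k)\}$, the points $(\xi_i,k_i)$ converge in total variation to a Poisson process of intensity $d\xi\,P(dk)$. The region has finite mass because $\mu<\infty$.

Let $\alpha=N(a-1)t$, and let $b$ be $NG$ times the total charge released so far. While $\alpha$ and $b$ remain bounded, no neuron fires twice. A neuron fires when $\xi_i\le\alpha+k_ib+o(1)$, and its spike raises $b$ by $Gux_i=\alpha/(\mu M)+o(1)$. Ties have probability zero in the limit. Any finite sequence of finite avalanches is therefore determined, with probability tending to one, by the limiting Poisson process.

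The explored region $\{\xi\le\alpha+kb\}$ increases and has mass $\alpha+\mu b$. By the strong Markov property, the points in each newly explored part form a fresh Poisson process. Triggers thus arrive at rate 1 in $\alpha$, and each spike has a Poisson number of offspring with mean $\sigma=\alpha/M$.

The limit process consists of independent Galton-Watson trees, started at rate $M$ in $\sigma$. A tree has size $s$ with the Borel probability $e^{-\sigma s}(\sigma s)^{s-1}/s!$. Let $\Theta(\sigma)$ be the integral from 0 to $\sigma$ of the survival probability. No infinite tree occurs before $\sigma$ with probability $e^{-M\Theta(\sigma)}$. Therefore

$$
H_M(s)=M\int_0^\infty\frac{e^{-\sigma s}(\sigma s)^{s-1}}{s!}\,e^{-M\Theta(\sigma)}\,d\sigma=\frac M{s^2}\,E\,e^{-M\Theta(\Gamma_s/s)},
$$

where $\Gamma_s$ is a gamma variable of shape $s$ and unit scale.

The function $\Theta$ is continuous, nonnegative and zero on $[0,1]$. The median of $\Gamma_s$ is less than $s$ [18], and $\Gamma_s/s\to1$ in probability. These facts give Eq. (8) and prove Theorem 3.

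### F. Positive synaptic decay time

For a small $\epsilon>0$, consider the box

$$
\mathcal B=\{|v_1-\tfrac34|\le\epsilon,\quad |v_i-\tfrac14|\le\tfrac18\ (i>1),\quad 0\le x_i\le G^{-2},\quad 0\le y_i\le\tau_{in}\}.
$$

We first study $F$ on this box. The trigger is neuron 1, and $e^{-\Delta}\le\chi<1$ for a constant $\chi$. The first spike alone gives $GQ\ge cG$, so Eq. (S4) holds for large $G$. Let $\omega_i$ be the value of $\hat v_i$ at the centre of the box. Then $|\hat v_i-\omega_i|\le\chi/8+C\epsilon$, with $C$ independent of $\epsilon$.

On each of the faces $v_1=3/4\pm\epsilon$, the variable $X$ is constant up to $O(1/G)$. The two values differ by at least $c\epsilon G$. Consider the points $X_m=(m+3/4)/k_1$ between them, at distance at least $1/k_1$ from both, such that

$$
\omega_i+k_iX_m\ \text{ is within }\epsilon\text{ of }\tfrac14\pmod1\qquad\text{for all } i>1 .
$$

The rotation by $(k_i/k_1)_{i>1}$ is minimal, so the integers $m$ satisfying the last condition have bounded gaps. For fixed $\epsilon$, there are thus at least $cG$ admissible values of $m$. Let $\mathcal A$ consist of the corresponding integers $m+1$.

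On the slab $\mathcal B_m=\mathcal B\cap\{|k_1(X-X_m)|\le2\epsilon\}$, we have $n_1=m+1$, $x_i^+\le G^{-3}$ and

$$
v_1^+=\tfrac34+k_1(X-X_m)+O(G^{-2}),\qquad |v_i^+-\tfrac14|\le\tfrac\chi8+C\epsilon+O(G^{-2})<\tfrac18\quad(i>1),
$$

provided $\epsilon$ was chosen small enough.

These avalanches are uniformly regular. Indeed, every solution of $\Phi^\pm(n)\le n$ is deep, and the resulting potentials stay away from the integers. Lemma 1 therefore applies on each of the finitely many slabs. The return map of Eqs. (1) is continuous there, because every threshold crossing has speed at least $a-1$ and no spike occurs at the end of the window. For small $\tau_{in}$ it has the following two properties:

1. It sends the two boundaries $k_1(X-X_m)=\pm2\epsilon$ beyond opposite $v_1$-faces of $\mathcal B$.
2. It sends all of $\mathcal B_m$ to states satisfying the other constraints of $\mathcal B$.

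Any path in $\mathcal B$ joining the two $v_1$-faces crosses every slab $\mathcal B_m$. For each admissible $m$, it thus contains a subpath in $\mathcal B_m$ whose image is again a path in $\mathcal B$ joining those faces. Given a sequence in $\mathcal A$, repeat this selection at each step. The nested closed parameter intervals have a common point, and its orbit realizes the sequence. This proves Theorem 4.
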